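\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathbin{\mathrm{U}}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\X}{\mathrm{X}}
\newcommand{\J}{\mathrm{J}}
\newcommand{\mtl}{\mathrm{MTL}}
\newcommand{\tptl}{\mathrm{TPTL}}
\newcommand{\fltl}{\mathrm{FreezeLTL}}
\newcommand{\true}{\mathrm{true}}
\newcommand{\add}{\mathsf{add}}
\newcommand{\zero}{\mathsf{zero}}
\newcommand{\comp}{\mathsf{comp}}
\newcommand{\atl}{\mathsf{ge}}
\newcommand{\dia}[1]{\langle #1\rangle}

\title{Model Checking MTL and One-Register TPTL\\ over Succinct Deterministic One-Counter Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

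\begin{document}
\maketitle

\begin{abstract}
The logics MTL and TPTL add comparisons between data values to linear temporal logic. Feng, Lohrey and Quaas proved that path checking over periodic data words is P-complete for MTL and for one-register TPTL, and PSPACE-complete for TPTL. For deterministic one-counter machines with binary updates, they left the complexity of the first two logics open. We prove that both problems are PSPACE-complete. We also classify them on every fixed control graph as being in P or PSPACE-complete. Hardness begins at three states for MTL and at two states for one-register TPTL. Large constants in the formula are not needed: on one fixed control graph, one-register freeze LTL and MTL with the single constant $0$ are PSPACE-complete, and every level of the polynomial hierarchy has a hard fixed formula. This matches an upper bound: every fixed TPTL formula can be checked within the polynomial hierarchy.
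\end{abstract}

\section{Introduction}

\emph{Metric temporal logic} (MTL) \cite{Koy} and \emph{timed propositional temporal logic} (TPTL) \cite{AH} describe how a numerical value evolves along a sequence. In MTL, the until modality carries an interval that constrains the change of the value. In TPTL, values are stored in registers and compared with later ones. The fragment of TPTL with equality tests only is $\fltl$. When the values are the contents of a counter, the models of these logics are \emph{data words} over $\N$.

The \emph{path-checking problem} asks whether one given word satisfies one given formula. It has efficient parallel algorithms for LTL \cite{KF} and for MTL over finite timed words \cite{BO}; see also \cite{MR}. For words compressed by straight-line programs it is PSPACE-complete already for LTL \cite{MS}. A \emph{deterministic one-counter machine} (DOCM) has a single computation, so model checking it is a form of path checking. Demri, Lazi\'c and Sangnier \cite{DLS} showed that this problem is PSPACE-complete for $\fltl$, with unary updates and an unbounded number of registers.

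Feng, Lohrey and Quaas \cite{FLQ} proved that path checking over periodic data words is P-complete for MTL and for the one-register fragment $\tptl^1$, and PSPACE-complete for TPTL. The same bounds follow for DOCMs with unary updates. For binary updates, the \emph{succinct} machines of \cite{GHOW}, they obtained PSPACE-completeness for TPTL. They asked for the complexity of MTL and $\tptl^1$, and suggested that the simple shape of these computations might lead to a polynomial time algorithm \cite[Section~7]{FLQ}.

We show that there is no such algorithm unless $\mathrm{P}=\mathrm{PSPACE}$, and we determine where the hardness starts. Table~\ref{tab} gives an overview.

\begin{table}[h]
\centering
\begin{tabular}{l|l|l}
 & \textbf{Unary updates} \cite{DLS,FLQ} & \textbf{Binary updates}\\ \hline
TPTL & PSPACE-complete & PSPACE-complete \cite{FLQ}\\
$\tptl^1$ & P-complete & PSPACE-complete from 2 states on\\
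MTL & P-complete & PSPACE-complete from 3 states on\\
$\fltl^1$, $\mtl_0$ & in P & PSPACE-complete on a fixed graph
\end{tabular}
\caption{Model checking DOCMs. In $\mtl_0$ the only constant is $0$. The last three entries on the right are proved here.}
\label{tab}
\end{table}

Our first main result (Theorem~\ref{thm:dich}) is a dichotomy. Fix any control graph, so that the input consists of the updates and the formula. Then $\tptl^1$ is PSPACE-complete if the machine can execute a loop of negative weight. MTL is PSPACE-complete if the machine can execute two loops of non-zero weight, or a loop of negative weight that contains a positive update. All other cases are in P.

Our second main result (Theorem~\ref{thm:univ}) concerns formulas without large constants. On one fixed control graph, $\fltl^1$ and $\mtl_0$ are PSPACE-complete, and for every $k$ some fixed formula is $\Sigma^p_k$-hard. In the latter problem the whole input is a tuple of integers whose length is independent of $k$. No fixed TPTL formula goes beyond the polynomial hierarchy (Theorem~\ref{thm:ph}).

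Several ideas come from earlier work. Testing divisibility by counting down is a standard device for one-counter systems, see for instance \cite{GL}. The lower bound for $\tptl^1$ in Theorem~\ref{thm:words}(a) is a variation on the two-register bound of \cite[Theorem~5.11]{FLQ}, with the end of the word in place of the second register. The encoding of arithmetic progressions by a continued fraction in Lemma~\ref{lem:table} is due to Nguyen and Pak \cite{NP}; we prove the variant that we need.

\section{Temporal Logics and One-Counter Machines}

\paragraph{Data words.}
A \emph{data word} is a finite or infinite sequence $(P_0,d_0)(P_1,d_1)\dots$, where $P_i$ is a set of propositions and $d_i\in\N$ is the \emph{value} of position $i$. We write $(p,d)$ for $(\{p\},d)$. Adding $k$ to all values of $u$ gives $u_{+k}$, and $u_1(u_2)^\omega_{+k}$ stands for $u_1u_2(u_2)_{+k}(u_2)_{+2k}\dots$. Intervals are sets of integers. All numbers in words, formulas and machines are written in binary.

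\paragraph{Logics.}
MTL formulas are built from $\true$ and propositions by $\neg$, $\wedge$ and $\U_I$, where $I\subseteq\Z$ is an interval. The formula $\varphi\U_I\psi$ holds at $i$ if there is a \emph{witness} $j>i$: a position such that $\psi$ holds at $j$, $d_j-d_i\in I$, and $\varphi$ holds strictly between $i$ and $j$. We omit $I=\Z$ and put $\F_I\psi=\true\U_I\psi$, $\G_I\psi=\neg\F_I\neg\psi$ and $\X\psi=(\neg\true)\U\psi$. In $\mtl_0$, every finite interval endpoint is $0$.

TPTL has the plain modality $\U$ and uses registers, which initially hold $d_0$. The formula $x.\varphi$ stores the current value in $x$ and evaluates $\varphi$. The constraint $x\sim c$, with ${\sim}\in\{<,\le,=,\ge,>\}$, compares the current value minus the stored value with $c\in\Z$. In $\fltl$, all constraints have the form $x=0$. A superscript $1$ means that there is one register, and the suffix $(\F)$ means that $\F$ is the only modality. Replacing $\varphi\U_I\psi$ by $x.(\varphi\U(x\in I\wedge\psi))$ embeds MTL in $\tptl^1$. A word satisfies a formula if position $0$ does.

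\paragraph{Machines.}
A one-counter machine has states $Q$, an initial state $q_0$, and edges labelled $\zero$ or $\add(a)$, where $a\in\Z$ is the \emph{update}. In a configuration $(q,c)\in Q\times\N$, a zero edge from $q$ is enabled if $c=0$, and it leaves the counter unchanged. An add edge is enabled if $c+a\ge0$, and it adds $a$. The machine $\A$ is a DOCM if at most one edge is enabled in every configuration reachable from $(q_0,0)$. Its maximal computation $\comp(\A)$ is then a data word whose propositions are the states. \emph{Model checking} asks whether $\comp(\A)\models\varphi$.

A \emph{control graph} is a triple $(Q,q_0,E)$ with $E\subseteq Q\times\{\zero,\add\}\times Q$. An \emph{instance} of it is a DOCM obtained by choosing the updates. In \cite{FLQ}, determinism means that the successor configuration is unique. Such a machine becomes an instance of a control graph, with the same computation, if we keep only the largest of parallel add edges and delete zero edges parallel to $\add(0)$.

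A \emph{run} is a maximal factor of $\comp(\A)$ in which no zero edge is taken. It starts with value $0$, and unless it is the last run it ends with value $0$. A \emph{loop} of $\A$ is a simple cycle of add edges that some run traverses completely. Its \emph{weight} is the sum of its updates, and it is \emph{falling} if the weight is negative. An enabled add edge remains enabled when the counter or the update is increased. Determinism therefore gives the following facts.
\begin{itemize}
\item[(D1)] At most one add edge from each state is ever taken. We call it \emph{used}. In particular, distinct loops are disjoint.
\item[(D2)] If the computation takes a sequence of add edges from $(q,c)$, then it takes the same sequence from every occurrence of $(q,c')$ with $c'\ge c$.
\item[(D3)] A loop of weight at least $0$ is repeated forever. A run that traverses a falling loop starts outside that loop.
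\end{itemize}

We use three results of Feng, Lohrey and Quaas. The first gives all our PSPACE upper bounds.

\begin{theorem}[{\cite[Theorems 6.6, 4.11, 4.12 and Lemma 6.3]{FLQ}}]\label{thm:flq}\leavevmode
\begin{itemize}
\item[(a)] Model checking TPTL over DOCMs is in PSPACE.
\item[(b)] Path checking for $\tptl^1$ over finite words and over words $u_1(u_2)^\omega_{+k}$ is in P.
\item[(c)] $\comp(\A)$ is a finite word $u_1$ or has the form $u_1(u_2)^\omega_{+k}$ with $k\ge0$. The number $k$ and straight-line programs for the $u_i$ are computable in polynomial time. In particular, so are the lengths $|u_i|$ and the letter at a given position.
\end{itemize}
\end{theorem}

\section{Background from Complexity Theory}

Hardness refers to polynomial time many-one reductions. Truth of quantified Boolean formulas (QBFs) is PSPACE-complete. This remains so for formulas in conjunctive normal form with an odd number $k$ of alternating quantifier blocks, the first being existential. For fixed odd $k$, that problem is complete for the level $\Sigma_k^p$ of the polynomial hierarchy PH \cite{Sto,Wra}.

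Several of our reductions share one encoding. For a property $\theta$ of natural numbers, let $\dia{y}\theta$ hold at $t$ if $\theta$ holds somewhere in $(t,t+y]$. Let $y_1,\dots,y_n$ be positive integers with $y_{j+1}\ge4y_j$, and put
\[
T_j=\Big\{\sum_{i=j}^n x_iy_i \;\Big|\; x_j,\dots,x_n\in\{1,2\}\Big\},\qquad T_{n+1}=\{0\}.
\]
Sets $\Lambda_1,\dots,\Lambda_n\subseteq\N$ are \emph{markers} if
\[
\Lambda_j\cap(t,t+4y_j)=\{t+y_j,\,t+2y_j\}\quad\text{for all $j$ and all } t\in T_{j+1}.
\]
Distinct elements of $T_{j+1}$ differ by at least $y_{j+1}$, so $T_1,\dots,T_n$ are markers.

Let $\Psi=Q_nX_n\dots Q_1X_1\,\beta$ be a QBF. Obtain $\theta_0$ from $\beta$ by replacing each $X_j$ by $\dia{y_j}\Lambda_j$. Put $\theta_j=\dia{2y_j}(\Lambda_j\wedge\theta_{j-1})$ if $Q_j=\exists$, and $\theta_j=\neg\dia{2y_j}(\Lambda_j\wedge\neg\theta_{j-1})$ otherwise. Let $\theta_\Psi=\theta_n$.

\begin{lemma}\label{lem:qbf}
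For any markers, $\Psi$ is true if, and only if, $\theta_\Psi$ holds at $0$. The evaluation involves only numbers below $4y_n$.
\end{lemma}
\begin{proof}
At $t\in T_{j+1}$, the formula $\theta_j$ quantifies over $t+x_jy_j$ with $x_j\in\{1,2\}$. So $\theta_0$ is evaluated at numbers $s=\sum_i x_iy_i$. Write $s=t+x_jy_j+r$ with $t\in T_{j+1}$ and $0\le r<y_j$. The interval $(s,s+y_j]$ lies in $(t+y_j,t+4y_j)$, and it contains $t+2y_j$ exactly if $x_j=1$. Thus $\dia{y_j}\Lambda_j$ reads the truth value chosen for $X_j$. Finally, $y_n+\sum_j2y_j<4y_n$.
\end{proof}

\section{Upper Complexity Bounds}

\subsection{Fixed Formulas}

\begin{theorem}\label{thm:ph}
For every fixed TPTL formula, model checking over DOCMs is in PH.
\end{theorem}
\begin{proof}
Unfolding the semantics gives a fixed number of quantifiers over positions. By Theorem~\ref{thm:flq}(c), the remaining conditions can be tested in polynomial time. It suffices to bound the quantified positions when $\comp(\A)=u_1(u_2)^\omega_{+k}$.

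Consider $\varphi\U\psi$ at position $i$, with register contents at most $V$. Let $C$ bound the absolute values of the constants, and put $i_0=\max(i,|u_1|)+(V+C+1)|u_2|$. From $i_0$ on, the truth of $\psi$ under these register contents has period $|u_2|$. This is clear for $k=0$. For $k>0$, all values from $i_0$ on exceed $V+C$. Constraints on the old register contents are therefore constant, and all other constraints see only differences of values.

If there is a witness, then the first $\psi$-position after $i$ is one, and it is at most $i_0+|u_2|$. As the nesting depth is fixed, positions with polynomially many bits suffice.
\end{proof}

\subsection{Polynomial Time Upper Bound for MTL over Ramps}

Let $m,k\ge1$. A \emph{ramp} is a finite data word with non-increasing values such that $(P_{i+m},d_{i+m})=(P_i,d_i-k)$ whenever both positions exist. It is given by $k$, its first $m$ letters, and its length in binary.

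\begin{theorem}\label{thm:ramp}
Fix $c$. Path checking for MTL is in P over words $u$ and $uv^\omega$ such that $u$ and $v$ are concatenations of single letters and at most $c$ ramps, all ramps have the same $m$ and $k$, and $v$ contains at most one ramp.
\end{theorem}

The proof needs a lemma on the places where truth values change. A formula has the same truth values in all copies of $v$. Let $B$ be a ramp of $uv$, and let $i,i+m\in B$. We call $i$ a \emph{fall} of a formula if the formula holds at $i$ but not at $i+m$, and a \emph{rise} in the opposite situation. Falls and rises are \emph{switches}.

Let $\chi=\varphi\U_{[\alpha,\beta]}\psi$, where the endpoints may be infinite, and put $\beta^-=\min(\beta,0)$. A rise $r$ of $\psi$ is \emph{open} if $\varphi$ holds throughout $[r,r+m)$, and \emph{closed} otherwise. Let $b$ be the last position in $B$ where $\varphi$ fails, let $f$ be the first position after $B$ where $\varphi$ fails, and let $j^*$ be the last $\psi$-position up to $f$. If one of these does not exist, conditions involving it are dropped.

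Let $Z$ consist of the values of the following positions: $b$, $f$, $j^*$, all single letters, both ends of every ramp, and the switches of $\psi$ in the ramps of $uv$ after $B$. Write $d\approx d'$ for $|d-d'|\le2k$. Call $i\in B$ \emph{exceptional} if $d_i\approx z-\gamma$ for some $z\in Z$ and some finite $\gamma\in\{0,\alpha,\beta\}$.

\begin{lemma}\label{lem:switch}
One of the following statements holds for the non-exceptional switches $i$ of $\chi$ in $B$. Here $r$ ranges over $B$.
\begin{itemize}
\item[(a)] Every fall has $d_i\approx d_r-\beta$ for a fall $r$ of $\psi$. Every rise has $d_i\approx d_r-\alpha$ for a rise $r$ of $\psi$.
\item[(b)] Every fall has $d_i\approx d_r-\beta^-$ for a fall $r$ of $\varphi$ or of $\psi$. Every rise has $d_i\approx d_r$ for a rise $r$ of $\varphi$ or a closed rise $r$ of $\psi$, or $d_i\approx d_r-\alpha$ for an open rise $r$ of $\psi$.
\end{itemize}
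\end{lemma}
\begin{proof}
On $B$, write $\chi=\chi_{\rm in}\vee\chi_{\rm out}$, according to whether the witness lies in $B$ or after $B$. Every switch of $\chi$ is a switch of the same kind of one of the two parts. Note that positions of a ramp at distance at most $m$ have values at distance at most $k$.

\emph{Witnesses after $B$.} Let $i$ be a non-exceptional switch of $\chi_{\rm out}$. Then $b\le i+m$, and hence $b\le i$.

Suppose $i$ is a fall with witness $j$. Since $j$ is no witness for $i+m$, we have $\beta-k<d_j-d_i\le\beta$. As $i$ is not exceptional, $j$ and $j+m$ lie in one ramp and $j+m\le f$. Since $j+m$ is no witness for $i+m$, position $j$ is a fall of $\psi$.

Suppose $i$ is a rise, and let $j$ be a witness for $i+m$. In the same way $\alpha-k\le d_j-d_i<\alpha$, and $j-m$ is a rise of $\psi$. In both cases $j$ lies in a later copy of $B$, because $i$ is not exceptional.

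If $\alpha>0$, or if $B$ lies in $v$ and $\varphi$ holds throughout $v$, then $\chi=\chi_{\rm out}$ on $B$, and (a) follows. Assume neither is the case. Then a switch $i$ as above cannot exist. Indeed, $\varphi$ would hold between $B$ and its next copy, so it would fail within $B$. Hence $j\le j^*\le f$ all lie in the next copy, and
\[
d_j\ge d_{j^*}\ge d_f\ge d_b\ge d_i.
\]
For a rise this contradicts $d_j-d_i<\alpha\le0$. For a fall it shows that $j^*$ is also a witness, so $d_i\approx d_{j^*}-\beta$ and $i$ is exceptional. It remains to prove (b) for $\chi_{\rm in}$.

\emph{Witnesses in $B$.} Let $i$ be a non-exceptional fall with witness $j$. Then $\beta^--k\le d_j-d_i\le\beta^-$. The lower bound is immediate if $j\le i+m$, and otherwise it holds because $j$ is no witness for $i+m$. As $i$ is not exceptional, $j+m\in B$. This position is no witness for $i+m$. So either $j$ is a fall of $\psi$, or $\varphi$ fails at some $t\in(i+m,j+m)$. In the second case $t\ge j$, and $t-m\in[j-m,j)$ is a fall of $\varphi$.

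Let $i$ be a rise, let $j$ be a witness for $i+m$, and put $r=j-m$. If $\varphi$ fails at some $t\in(i,r)$, then $t\le i+m$ and $t$ is a rise of $\varphi$. Otherwise $r$ is a rise of $\psi$, since it is no witness for $i$. If $r$ is closed, then $i<r\le i+m$, because $\varphi$ holds on $(i+m,j)$. If $r$ is open, then $\varphi$ holds on $(i,j)$. As $j$ is no witness for $i$, we get $d_j-d_i<\alpha$, and so $\alpha\le d_r-d_i<\alpha+k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ramp}]
We first bound the number of switches in a ramp $B$. For $Y\subseteq B$, let $\|Y\|_s$ be the number of integers within distance $s$ of the value of some position in $Y$. Put
\[
M_s(\chi)=\|\text{rises of }\chi\|_s+\|\text{falls of }\chi\|_s.
\]
This quantity is monotone in $s$, zero for atoms, invariant under negation, and subadditive under conjunction.

Consider $\chi=\varphi\U_I\psi$. Between an open and a closed rise of $\psi$, endpoints included, there is a switch of $\varphi$. So an integer within distance $s$ of the values of both is within distance $s$ of the value of that switch. Hence
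\[
\|\text{open rises}\|_s+\|\text{closed rises}\|_s\le\|\text{rises of }\psi\|_s+\min\{M_s(\varphi),M_s(\psi)\}.
\]
With $s'=s+2k$, Lemma~\ref{lem:switch} now gives
\[
M_s(\chi)\le M_{s'}(\varphi)+M_{s'}(\psi)+\min\{M_{s'}(\varphi),M_{s'}(\psi)\}+6|Z|(2s'+1).
\]
Let the syntax tree of the input formula have $n$ nodes. Let $z$ bound the sizes of all sets $Z$ for $B$, and put $K=6z(4n+3)k$. Since $x^2+y^2+\min(x,y)^2+1\le(x+y+1)^2$, induction shows that a subformula with $n'$ nodes at depth $j$ has $M_{(2j+1)k}\le K(n')^2$. Thus $M_k\le Kn^2$ for every subformula.

Distinct positions that are congruent modulo $m$ have values at least $k$ apart. So every subformula has $O(mzn^3)$ switches in $B$. For the last ramp, $z$ is linear in the input size. Going backwards through the at most $c$ ramps gives a polynomial bound for each.

The algorithm works bottom-up. For each subformula it stores the switches, and the truth values at the single letters and at the first $m$ positions of each ramp. Boolean connectives are easy. From the data for $\varphi$ and $\psi$, we can evaluate $\varphi\U_I\psi$ at any given position in polynomial time. We find the next position where $\varphi$ fails and inspect the $\psi$-positions up to there, going at most to the end of the next full copy of $v$. These positions form polynomially many arithmetic progressions, on each of which the value is an affine function.

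By Lemma~\ref{lem:switch}, the switches of $\varphi\U_I\psi$ have their values in polynomially many known intervals of length $4k$. Each interval accounts for $O(m)$ positions of $B$, and we test them all.
\end{proof}

\section{Lower Complexity Bounds}

\subsection{Periodic Words with a Binary Length}

We consider the \emph{countdown words} and the \emph{zigzag words}
\begin{align*}
c_N&=(p,N)(p,N-1)\cdots(p,0),\\
w_{N,D}&=(p,N)(q,N+D)\;(p,N-1)(q,N-1+D)\cdots(p,0)(q,D).
\end{align*}

\begin{theorem}\label{thm:words}
With $N$ and $D$ given in binary, path checking is PSPACE-hard
\begin{itemize}
\item[(a)] for $\tptl^1$ over the words $c_N$, and
\item[(b)] for MTL over the words $w_{N,D}$ with $N\ge2D$.
\end{itemize}
This remains true if $N$ and $D$ must exceed a given constant.
\end{theorem}

Up to the reflection $d\mapsto N+D-d$, the word $w_{N,D}$ is a prefix of $((p,D)(q,0))^\omega_{+1}$. So the polynomial bound of Theorem~\ref{thm:flq}(b) is lost as soon as a word of period two is cut off at a position given in binary.

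For (b) we need short formulas for exponentially many isolated positions. The next lemma doubles a set of positions while using its defining formula only once. For $V>D$, the formula $\atl(V)=\F_{\le-V}\true$ holds in $w_{N,D}$ exactly at the positions of value at least $V$. We say that $\psi$ \emph{defines} $S$ if it holds exactly at the $q$-positions with value in $S$.

\begin{lemma}\label{lem:double}
Let $D\ge16$, $e\ge1$, $V\ge10D$ and $V'=V+2D+5\le N-10D$. Suppose $\psi$ defines a non-empty set $S\subseteq[V-D+e+2,V]$ whose elements are at least $e+2$ apart. Put $I=[-1,e-1]$, $\J=\F_{=-D-1}$ and
\begin{align*}
\psi_1&=\X\F_I\psi,\\
\psi_2&=p\wedge\G_I\big(\psi_1\vee(p\wedge\atl(V))\vee(q\wedge\neg\atl(V))\big),\\
\psi'&=q\wedge\atl(V'-D)\wedge\neg\atl(V'+1)\wedge\J\X\J\psi_2 .
\end{align*}
Then $\psi'$ defines $(S\cup(S-e))+2D+5$.
\end{lemma}
\begin{proof}
Note that $e\le D-2$. Treat the formulas $\atl(\cdot)$ as atoms. The formula $\psi'$ is false outside the value range $[V'-D,V']$. It reaches $\psi$ through six modalities, each of which changes the value by at most $D+1$. So only values in $[D,N]$ matter, and we may calculate as if $(p,v)$ and $(q,v)$ existed for all $v\in\Z$. The modalities reach the following positions:
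\[
\begin{array}{c|l|l}
 & \text{from }(p,v) & \text{from }(q,v)\\ \hline
\X & (q,v+D) & (p,v-D-1)\\
\J & (p,v-D-1),\ (q,v-D-1) & (p,v-D-1),\ (q,v-D-1)\\
\F_I,\G_I & (p,v-1),\ (q,v-1),\dots,(q,v-1+e) & (q,v-1)
\end{array}
\]
Thus $\psi_1$ holds at the $p$-values $S+1-D$ and at the $q$-values $S+[D+2-e,D+2]$.

Consider $\psi_2$ at $(p,v)$. If $v-1<V$, the condition at $(p,v-1)$ says that $v\in S+2-D$. For these $v$, all $q$-positions reached have values below $V$, so $\psi_2$ holds. If $v-1\ge V$, then $\psi_2$ says that
\[
[v-1,v-1+e]\subseteq S+[D+2-e,D+2].
\]
The right side is a union of non-adjacent intervals with $e+1$ elements each. So this means $v\in S+D+3-e$, and all these $v$ do satisfy $v-1\ge V$. Hence $\psi_2$ holds exactly at the $p$-values $A=(S+2-D)\cup(S+D+3-e)$.

By the table, $\J\X\J\psi_2$ holds at the values $(A+D+2)\cup(A+3D+3)$, that is, at
\[
(S+4)\cup(S+2D+5-e)\cup(S+2D+5)\cup(S+4D+6-e).
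\]
The range $[V'-D,V']$ contains the two middle sets and misses the other two.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:words}]
Given a QBF $\Psi$ with $n\ge1$ variables, let $y_j=4^j$ and $D=4^{n+1}$. We express $\theta_\Psi$ with the markers $T_j$ and apply Lemma~\ref{lem:qbf}. Dummy variables make $N$ and $D$ as large as required.

(a) Let $N=2D$, and represent $t$ by the value $N-t$. Then $\dia{y}\theta$ becomes $x.\F(x\ge-y\wedge\theta)$. Exchanging the digits $1$ and $2$ shows that $N-T_j=h+T_j$, where $h=N-3(y_j+\dots+y_n)>0$. The formula $x.\F(x=-h\wedge\neg\F\true)$ holds exactly at the value $h$. Applying $\psi\mapsto x.\F((x=-y_i\vee x=-2y_i)\wedge\psi)$ for $i=j,\dots,n$ gives a formula for $h+T_j$.

(b) Let $V^*=(3n+10)D$ and $N=2V^*$. Represent $t$ by $(q,V^*-t)$, so that $\dia{y}\theta$ becomes $\F_{[-y,-1]}(q\wedge\theta)$. To define $V^*-T_j$, start with $V=V^*-(n-j+1)(2D+5)\ge10D$ and the singleton $\{V-(y_j+\dots+y_n)\}$, which is definable with $\atl$. Apply Lemma~\ref{lem:double} with $e=y_n,y_{n-1},\dots,y_j$, replacing $V$ by $V'$ each time.

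A step turns $V-Y$ into $V'-(Y\cup(Y+e))$. The hypotheses of the lemma hold because the elements of $Y$ are at least $4e$ apart and $Y+e\subseteq T_j\subseteq[0,D-2]$. The resulting formula has $O(n)$ operators. The reduction outputs $\F_{=-V^*}(q\wedge\theta_\Psi)$.
\end{proof}

\subsection{Formulas without Large Constants}

\begin{theorem}\label{thm:unary}
Model checking $\mtl_0(\F)$ and $\fltl^1(\F)$ over DOCMs is PSPACE-complete.
\end{theorem}

We pass through an auxiliary logic on $\N$. \emph{Modular formulas} are built from atoms $[n]$ by Boolean connectives, the modalities $\dia{n}$, and the strict until $\U$. Here $n\ge1$, and $[n]$ holds at the multiples of $n$. We require that the left argument of each $\U$ fails at some number. A \emph{modular scheme} has parameters in place of the numbers $n$.

\begin{lemma}\label{lem:transfer}
There are control graphs $G_1,G_2,\dots$ with the following property. A modular scheme $\theta$ with $c$ parameters can be translated in polynomial time into a formula $\varphi$ of $\mtl_0$, and also of $\fltl^1$. From $\theta$ and parameter values that make it a modular formula, one can compute in polynomial time an instance $\A$ of $G_c$ such that $\theta$ holds at $0$ if, and only if, $\comp(\A)\models\varphi$.

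If $\theta$ does not contain $\U$, the same is true for $\mtl_0(\F)$ and $\fltl^1(\F)$, with a graph $G_{c'}$ that depends only on the scheme.
\end{lemma}
\begin{proof}
Let the values be $n_1,\dots,n_c$, let $\Pi$ be their product, and let $N=(|\theta|+1)\Pi$. The machine starts in $s$ and has the following edges, where $1\le i\le c$ and numbers denote updates:
\begin{gather*}
s\xrightarrow{N}p,\qquad p\xrightarrow{-1}p'\xrightarrow{n_1+1}p_1\xrightarrow{n_2-n_1}\cdots\xrightarrow{n_c-n_{c-1}}p_c\xrightarrow{-n_c-1}p,\qquad p\xrightarrow{\zero}s_1,\\
s_i\xrightarrow{2N}q_i,\qquad q_i\xrightarrow{-n_i}q_i,\qquad q_i\xrightarrow{\zero}s_{i+1},\qquad s_{c+1}\xrightarrow{N}e.
\end{gather*}
It first performs rounds $t=0,\dots,N-1$. Round $t$ visits $(p,N-t)$ and later each $(p_i,N-t+n_i)$. Afterwards each $q_i$ is visited with all multiples of $n_i$ in $[0,2N]$. Represent $t$ by the $p$-position of round $t$, and translate recursively:
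\[
\begin{array}{c|c|c}
 & \mtl_0 & \fltl^1\\ \hline
{[n_i]} & \F_{=0}\,q_i & x.\F(q_i\wedge x=0)\\
\dia{n_i}\eta & \F_{>0}(p_i\wedge\X^{c-i+1}\eta) & x.\F(p\wedge\eta\wedge\F(p_i\wedge x=0))\\
\eta\U\eta' & (p\to\eta)\U(p\wedge\eta') & (p\to\eta)\U(p\wedge\eta')
\end{array}
\]
The first line is correct because $n_i$ divides $N$. For the second, the value of $p_i$ exceeds $N-t$ before round $t+n_i$ and equals $N-t$ in that round. For the third, all subformulas have period $\Pi$, so $\eta$ fails in $(t,t+\Pi]$ and only this range matters. By induction, a subformula of modal depth $h$ is translated correctly at $t$ whenever $t+h\Pi<N$. If $\theta'$ is the translation of $\theta$, then $\varphi=\F(p\wedge\F_{=0}e\wedge\theta')$ evaluates it in round $0$. In $\fltl^1$ we write $x.\F(e\wedge x=0)$ for $\F_{=0}e$.

Without $\U$, the right column lies in $\fltl^1(\F)$. For $\mtl_0(\F)$, number the occurrences of diamonds in $\theta$ in preorder. Let $o_j$ be the sum of the numbers in occurrence $j$ and in the occurrences enclosing it. Build the machine for the list $o_1,o_2,\dots,n_1,\dots,n_c$. Directly inside occurrence $j$, represent $t\le o_j$ by $(p_j,N+t)$, which lies in round $o_j-t$. Outside all diamonds, represent $0$ by $(p,N)$.

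Suppose occurrence $j$ is $\dia{n}\eta$ and is evaluated at $t$. The later $p_j$-positions of larger value have exactly the values $N+t+1,\dots,N+t+n$. So $\F_{>0}(p_j\wedge\eta)$ is a correct translation. Atoms and $\varphi$ are treated as before.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unary}]
For $y_j=4^j$, the formulas $[y_j]\wedge\neg\dia{y_j}[4y_j]$ define markers. Apply Lemmas~\ref{lem:qbf} and~\ref{lem:transfer}.
\end{proof}

\subsection{A Fixed Control Graph and Fixed Formulas}

\begin{theorem}\label{thm:univ}
There is a control graph $G$ such that the following holds for both $\mtl_0$ and $\fltl^1$.
\begin{itemize}
\item[(a)] Model checking over the instances of $G$ is PSPACE-complete.
\item[(b)] For every $k$ there is a fixed formula for which model checking over the instances of $G$ is $\Sigma_k^p$-hard.
\end{itemize}
If the graph may depend on $k$, then (b) also holds for $\mtl_0(\F)$ and $\fltl^1(\F)$.
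\end{theorem}

We must pack a QBF into a constant number of integers. This takes three lemmas. The first is a classical fact about continued fractions.

\begin{lemma}\label{lem:lattice}
Let $c_1,\dots,c_L\ge2$ be integers. Define $v_i=(y_i,z_i)$ for $0\le i\le L+1$ by
\[
y_0=z_{L+1}=0,\qquad y_1=z_L=1,\qquad v_{i-1}+v_{i+1}=c_iv_i\quad(1\le i\le L).
\]
Put $a=z_1$, $b=z_0$ and $\Gamma=\{(y,z)\in\Z^2\mid z\equiv ay \pmod b\}$. Then the $y_i$ increase strictly and the $z_i$ decrease strictly. Each pair $v_i,v_{i+1}$ is a basis of $\Gamma$ with $y_{i+1}z_i-y_iz_{i+1}=b$; in particular $y_{L+1}=b$. The componentwise minimal points of $\Gamma\cap\N_{>0}^2$ are $v_1,\dots,v_L$.
\end{lemma}
\begin{proof}
Monotonicity follows from $c_i\ge2$. The pair $(0,b),(1,a)$ is a basis, and the recurrence preserves this property and the determinant. The cones spanned by consecutive $v_i$ cover the quadrant. So a point of $\Gamma\cap\N_{>0}^2$ is a non-negative integer combination of some $v_i,v_{i+1}$. As $v_0$ and $v_{L+1}$ lie on the axes, the point dominates one of $v_1,\dots,v_L$. These are pairwise incomparable.
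\end{proof}

A \emph{linear scheme} is a first-order formula with atoms $\alpha_0+\sum_i\alpha_ix_i<0$, where the $\alpha_i$ are parameters. An \emph{interpretation} gives integer values to the parameters and fixes a range $[1,R]$ for all variables. A \emph{table} is a non-empty relation on the positive integers, given as a union of sets $P\times\{z\}$. Each $P$ is a finite arithmetic progression, specified by its first term, difference and length.

\begin{lemma}[after Nguyen and Pak \cite{NP}]\label{lem:table}
There is a linear scheme with two free variables such that, from any table, one can compute in polynomial time parameter values and a number $R_0$ for which the scheme defines the table whenever $R\ge R_0$.
\end{lemma}
\begin{proof}
Choose $K$ larger than all second components, and code $(x,z)$ by $Kx+z$. It suffices to define the set $S$ of codes, which is a union of arithmetic progressions. List their terms, one progression after another, as $t_1,\dots,t_L$, and put $t_0=t_{L+1}=0$. Let $M$ be one plus the product of all first and last terms. These terms are units modulo $M$, and $t_i<M$ for all $i$.

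Choose $c_i\in[2,M+1]$ with $c_it_i\equiv t_{i-1}+t_{i+1}\pmod M$, taking $c_i=2$ in the interior of a progression. In the notation of Lemma~\ref{lem:lattice}, induction gives $t_i\equiv t_1y_i\pmod M$. Hence a positive integer $s$ lies in $S$ if, and only if,
\[
s<M\ \text{ and }\ s\equiv t_1y \pmod M\ \text{ for some minimal point $(y,z)$ of }\Gamma\cap\N_{>0}^2 .
\]
For $R\ge R_0=\max(b,M)$, this is expressed by a fixed linear scheme. Indeed, a congruence $\alpha y\equiv z\pmod\mu$ with $0<\alpha<\mu$ and $y,z\in[1,R]$ is equivalent to $\exists w\,\exists w'\ \alpha y-z=\mu(w-w')$ over $[1,R]$.

Although $L$ may be exponential, $a$ and $b$ are computable in polynomial time. On the interior of a progression the $z_i$ are themselves in arithmetic progression. Such a stretch can be skipped in one step, and it multiplies the numbers by at most its length plus one. Each of the remaining, polynomially many, steps multiplies them by at most $M+1$.
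\end{proof}

\begin{lemma}\label{lem:linear}
For every linear scheme $\Phi(x_1,x_2)$ there is a modular scheme $\widehat\Phi$ without $\U$ that has the following property. From an interpretation of $\Phi$, one can compute in polynomial time parameter values for $\widehat\Phi$ and positive integers $B_2\mid B_1\mid B_0$ such that, for all $x_1,x_2\in[1,R]$,
\[
\Phi(x_1,x_2)\iff\widehat\Phi\text{ holds at }B_0+x_1B_1+x_2B_2 .
\]
\end{lemma}
\begin{proof}
Let $\Phi$ be in prenex form, quantifying $x_3,\dots,x_m$ in this order. With $x_0=1$, write its atoms as $L_e<0$ for $1\le e\le s$, where $L_e=\sum_{i=0}^m\alpha_{e,i}x_i$. Replacing each $\alpha_{e,i}$ by $(mR+2)\alpha_{e,i}+1$ changes no truth value. So we may assume that all coefficients are non-zero.

Let $H\ge1$ bound all $|L_e|$ on $[1,R]^m$. Put $P=2H\prod_{e,i}|\alpha_{e,i}|$ and $M_e=1+PM_1\cdots M_{e-1}$. The $M_e$ exceed $2H$, are pairwise coprime, and are coprime to all coefficients. By the Chinese remainder theorem we can choose positive $B_m,B_{m-1},\dots,B_0$, each a multiple of the previous one, with
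\[
B_i\equiv\alpha_{e,i}\pmod{M_e}\quad\text{for all }e.
\]
Namely, we take $B_i/B_{i+1}\equiv\alpha_{e,i}\alpha_{e,i+1}^{-1}\pmod{M_e}$. This needs polynomial time, as $m$ and $s$ are fixed.

The number $t=\sum_ix_iB_i$ is congruent to $L_e$ modulo $M_e$. The distance from $t$ to the next larger multiple of $M_e$ is $|L_e|\le H$ if $L_e<0$, and $M_e-L_e>H$ otherwise. So $\dia{H}[M_e]$ expresses the atom. The partial sum $\sum_{l<i}x_lB_l$ is a multiple of $B_i$. So $\exists x_i\,\eta$ is expressed there by $\dia{RB_i}([B_i]\wedge\eta)$. Universal quantifiers are dual.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:univ}]
Let $\Psi$ have an odd number $k$ of alternating blocks, the first being existential. Assume that each block has $n$ variables and that the matrix consists of clauses $1,\dots,C$, one of which is a tautology. Put $W=2^{n+1}$. Variable $i\in[0,n)$ of block $j\in[1,k]$ gets the \emph{weight} $2^iW^{k-j}$. A number $x$ encodes the assignment given by its binary digits of these weights. Consider four tables:
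\begin{align*}
\mathit{Lev}&=\{(x,z)\mid z\le k+1,\ x\le2W^k,\ W^{k+1-z}\text{ divides }x\},\\
\mathit{Odd}&=\{(y,u)\mid u\text{ is a weight},\ y\le2W^k,\ y\equiv u\!\!\pmod{2u}\},
\end{align*}
and $\mathit{Pos}$ (resp.\ $\mathit{Neg}$), which contains $(c,u)$ if the variable of weight $u$ occurs positively (resp.\ negatively) in clause $c$. Put
\begin{align*}
\mathit{Bit}(x,u)&=\exists y\,(\mathit{Odd}(y,u)\wedge y\le x<y+u),\\
\mathit{Sat}(x)&=\forall c\le C\ \exists u\,\big((\mathit{Pos}(c,u)\wedge\mathit{Bit}(x,u))\vee(\mathit{Neg}(c,u)\wedge\neg\mathit{Bit}(x,u))\big),\\
\Phi(x,z)&=\mathit{Lev}(x,z)\vee(z=k+2\wedge\mathit{Sat}(x)).
\end{align*}
By Lemma~\ref{lem:table}, $\Phi$ is an interpretation of one linear scheme that is independent of $\Psi$ and $k$. We take $R$ at least $2W^k$, $C$, $k+2$ and all four bounds $R_0$. For $x\le2W^k$, the formula $\mathit{Sat}(x)$ says that $x$ encodes a satisfying assignment.

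Apply Lemma~\ref{lem:linear} and write $t(x)=B_0+xB_1$. The operator $\sigma(\eta)=\dia{B_2}([B_2]\wedge\eta)$ moves to the next multiple of $B_2$. For $1\le z\le k+2$ let $\lambda_z=[B_1]\wedge\sigma^z(\widehat\Phi)$. Within $[t(1),t(R)]$, it holds exactly at the numbers $t(x)$ with $\Phi(x,z)$. Define $\eta_{k+1}=\lambda_{k+2}$ and, for $j=k,\dots,1$,
\[
\eta_j=\begin{cases}
(\neg\lambda_j)\U(\neg\lambda_j\wedge\lambda_{j+1}\wedge\eta_{j+1})&\text{if $j$ is odd,}\\
\neg\big((\neg\lambda_j)\U(\neg\lambda_j\wedge\lambda_{j+1}\wedge\neg\eta_{j+1})\big)&\text{if $j$ is even.}
\end{cases}
\]
The left arguments of $\U$ fail at $t(W^k)$, so these are modular formulas.

Let $x\in[W^k,2W^k)$ be a multiple of $W^{k+1-j}$. The first $\lambda_j$-number after $t(x)$ is $t(x+W^{k+1-j})$. Hence $\eta_j$, evaluated at $t(x)$, quantifies over the numbers $t(x+\delta W^{k-j})$ with $1\le\delta<W$. These realize all assignments of block $j$ and leave the earlier blocks unchanged. Therefore $\Psi$ is true if, and only if,
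\[
\dia{t(W^k)}\big([t(W^k)]\wedge\eta_1\big)
\]
holds at $0$. The underlying scheme depends only on $k$ and has size $O(k^2)$. Its parameters are $B_1$, $B_2$, $t(W^k)$ and those of $\widehat\Phi$, so their number $c$ is an absolute constant. Lemma~\ref{lem:transfer} gives (a) and (b) with $G=G_c$.

For the last statement, replace $(\neg\lambda_j)\U(\neg\lambda_j\wedge\cdots)$ by $\dia{(W^{k+1-j}-1)B_1}(\cdots)$. This removes $\U$ at the cost of $k$ more parameters.
\end{proof}

\section{Model Checking on an Arbitrary Fixed Control Graph}

We consider three conditions on a control graph $G$.
\begin{itemize}
\item[(F)] Some instance of $G$ has a falling loop.
\item[(Z)] Some instance of $G$ has a falling loop that contains a positive update.
\item[(T)] Some instance of $G$ has two loops of non-zero weight.
\end{itemize}

\begin{theorem}\label{thm:dich}
Let $G$ be a control graph. Over the instances of $G$,
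\begin{itemize}
\item[(a)] model checking $\tptl^1$ is PSPACE-complete if (F) holds, and in P otherwise;
\item[(b)] model checking MTL is PSPACE-complete if (Z) or (T) holds, and in P otherwise.
\end{itemize}
\end{theorem}

The proof modifies a given instance $\A$. We always delete its unused add edges first. At the end we put them back, with updates so negative that they are never enabled. This is possible whenever their source states occur only with bounded values.

Let $C$ be a falling loop of $\A$. By (D3), some run enters $C$ from outside. Let $\pi_C$ be the computation up to the start of the first such run. Every run in $\pi_C$ that meets $C$ stays in $C$, and it begins and ends with value $0$. A change of the updates on $C$ is \emph{safe} if it preserves the weight and the machine still executes the edges of $\pi_C$ deterministically.

\begin{lemma}\label{lem:restart}
From a safe change and a number $V$, one can compute in polynomial time an instance of $G$ with the following computation. It executes $\pi_C$, passes through states outside $C$, enters $C$ with a value above $V$, and circles $C$ until no edge is enabled. On $\pi_C$ and $C$, its updates are twice those of the changed machine.
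\end{lemma}
\begin{proof}
Let $\pi_C$ end in $(s,0)$. By (D2), the state $s$ does not occur earlier. By determinism, it has no zero edge. Double all updates, and give the edge from $s$ a large odd update. From then on the counter is odd, so no zero edge is enabled.
\end{proof}

For condition (T) we obtain markers from just two numbers. The construction reads digits off a rotation, as in Ostrowski numeration.

\begin{lemma}\label{lem:rotation}
Apply Lemma~\ref{lem:lattice} with $L=n$ and $c_1=\dots=c_n=9$. Then the sets $\Lambda_j=\{t\mid (at\bmod b)<3z_j\}$ are markers for $y_1,\dots,y_n$. Moreover, $b\ge8y_n$ and $b\ge8z_1$.
\end{lemma}
\begin{proof}
The recurrence gives $y_{j+1}\ge8y_j$ and $z_{j-1}\ge8z_j$. This yields the last claim, and also $b=y_{j+1}z_j-y_jz_{j+1}\ge7y_jz_j$. For $t=\sum_{i>j}x_iy_i\in T_{j+1}$ we have $(at\bmod b)=\sum_{i>j}x_iz_i<z_j$. So $t+y_j$ and $t+2y_j$ lie in $\Lambda_j$.

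Conversely, let $t+y\in\Lambda_j$ with $0<y<4y_j$. Subtracting residues gives a point $(y,z)\in\Gamma$ with $|z|<3z_j$. The determinant $yz_j-zy_j$ is a multiple of $b$ of absolute value below $7y_jz_j$, so it is $0$. Since $v_j$ belongs to a basis, $(y,z)$ is an integer multiple of $v_j$. The factor is $1$ or $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dich}]
For each lower bound we fix an instance $\A$ that witnesses the condition.

\medskip\noindent\textbf{Hardness under (F).}
Let $C$ have weight $-k$, let $p\in C$, and put $g=2k$. Apply Lemma~\ref{lem:restart} without changing $C$. For large enough $V$, the last $N+1$ $p$-positions form the image of $c_N$ under a map $d\mapsto\mu+gd$, where $\mu$ is found by a division. If $N$ exceeds a constant, the configuration $(p,\mu+gN)$ does not occur in $\pi_C$.

Take a formula from the proof of Theorem~\ref{thm:words}(a). Multiply its constants by $g$. Relativize it to $p$, by replacing each $\varphi\U\psi$ by $(p\to\varphi)\U(p\wedge\psi)$. If the result is $\varphi'$, the reduction outputs $x.\F(p\wedge x=\mu+gN\wedge\varphi')$.

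\medskip\noindent\textbf{Hardness under (Z).}
Let $C$ have weight $-k$ and an edge $e$ from $p$ to $q$ with a positive update. Walk along $C$ from $q$, and let $e'$ be the first edge after which the sum of the updates is negative. It comes before we return to $e$. Add $\Delta\ge0$ to the update of $e$, and subtract $\Delta$ from that of $e'$.

This change is safe. A run in $\pi_C$ that takes $e$ keeps a positive value until it takes $e'$, so it must take $e'$. A run that starts with value $0$ between $e$ and $e'$ cannot take $e'$, because the counter would become negative. The change thus only raises some positive values in $\pi_C$. It also preserves the signs of the updates.

Given a large $D$ and $N\ge2D$, choose $\Delta$ so that $e$ has the update $kD$. Apply Lemma~\ref{lem:restart} and put $g=2k$. Every $p$-position is directly followed by a $q$-position. So a suffix of the computation, restricted to $p$ and $q$, is the image of $w_{N,D}$ under a map $d\mapsto\mu+gd$. The values in $\pi_C$ are at most $gD+O(1)<gN$. Now scale a formula from Theorem~\ref{thm:words}(b) by $g$ and relativize it to $p\vee q$. If the result is $\varphi'$, output $\F_{=\mu+gN}(p\wedge\varphi')$.

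\medskip\noindent\textbf{Hardness under (T).}
Let $C_1$ and $C_2$ be the first two loops that $\A$ traverses. By (D3), their weights are $-k_1$ and $\pm k_2$ with $k_1,k_2>0$. Let $\pi$ be the computation up to the end of the first traversal of $C_2$. Fix $p\in C_1$ and $q\in C_2$, and put $g=2k_1k_2$. Given a QBF $\Psi$ with $n$ variables, take $a,b,y_j,z_j$ from Lemma~\ref{lem:rotation}.

Let $E_i$ be the set of edges on paths of used add edges that end in $C_i$. By (D1), a run takes its edges only from $E_1$, only from $E_2$, or from neither. Multiply the updates in $E_1$ by $2k_2a$ and those in $E_2$ by $2k_1b$. This rescales whole runs and preserves signs, so the edges of $\pi$ are still executed. The weights become $-ga$ and $\pm gb$. Let $H$ bound both the values in the rescaled $\pi$ and the sum of the absolute values of the updates on $C_2$.

Among the runs of $\pi$ that traverse $C_1$, choose one whose first state $s$ is farthest from $C_1$ along used add edges. By (D2), every run of $\pi$ through $s$ traverses $C_1$, and therefore starts in $(s,0)$. This configuration occurs only once in $\pi$, since otherwise the computation would be periodic without traversing $C_2$. Add a multiple of $ga$ to the update from $s$. The run then makes extra rounds of $C_1$ with positive values, and continues as before. Choose the multiple so that its first $p$-position has a value $V>H+gab$. All $p$-positions with values above $H$ belong to this run.

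If $C_2$ has positive weight, the last run circles it forever. Its states then have no unused add edges, since these would become enabled in $\A$. If $C_2$ is falling, the first state of the last run occurs only once in $\pi$, by (D2) and (D3). We add a large odd number to the update from that state, so that the run circles $C_2$ until no edge is enabled. In both cases we obtain an instance of $G$. In it, the $q$-positions with values in $(H,V+2gb]$ lie in the last run, and their values are exactly one residue class modulo $gb$ in that range. Choose $\delta\in[0,gb)$ with $V+\delta$ in this class.

Represent $t<b$ by $(p,V-gat)$. Then $\dia{y}\theta$ becomes $\F_{[-gay,-1]}(p\wedge\theta)$. The differences from this position to the above $q$-values are congruent to $\delta+gat$ modulo $gb$. So $\Lambda_j$ becomes $\F_{[\delta,\delta+3gz_j)}\,q$. By Lemmas~\ref{lem:qbf} and~\ref{lem:rotation}, the formula $\F_{=V}(p\wedge\theta_\Psi)$ holds if, and only if, $\Psi$ is true.

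\medskip\noindent\textbf{The polynomial cases.}
Let $\A$ be the input instance. Suppose first that it has no falling loop. Within $O(|Q|^2)$ steps it halts, repeats a configuration of value $0$, or completes a loop that is repeated forever. So Theorem~\ref{thm:flq}(b) applies. This finishes (a).

Now let (Z) and (T) fail, and let $\A$ have a falling loop $C$. Then $C$ has no positive update, and any other loop has weight $0$. The maximal factors of $\comp(\A)$ with states in $C$ and positive values are ramps with the same $m$ and $k$. Each of them ends the computation or is followed by some $(r,0)$ with $r\in C$.

Simulate $\A$, skipping each ramp by a division, until it halts, repeats a configuration of value $0$, or completes a loop of weight $0$. This presents $\comp(\A)$ as $u$ or $uv^\omega$, with $O(|Q|^2)$ single letters and at most $|Q|$ ramps. By Theorem~\ref{thm:ramp}, it suffices to show that $v$ contains at most one ramp.

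If $C$ has a single state $r$, this holds because $(r,0)$ occurs at most once in $v$. Otherwise, we claim that every state $r$ of $C$ occurs in $\pi_C$. If $r$ does not, then $\pi_C$ takes neither of the two edges of $C$ at $r$. Subtracting a large number from the incoming update and adding it to the outgoing update is then safe. Lemma~\ref{lem:restart} yields an instance that witnesses (Z), a contradiction.

Since $C$ has no positive update, its states have value $0$ in $\pi_C$. So the first ramp ends the computation or is followed by a repeated configuration of value $0$. It is therefore the only ramp in $uv$.
\end{proof}

\begin{corollary}
Over DOCMs with at most $n$ states, model checking MTL is in P for $n\le2$ and PSPACE-complete for every $n\ge3$. Model checking $\tptl^1$ is in P for $n=1$ and PSPACE-complete for every $n\ge2$.
\end{corollary}
\begin{proof}
The graph with add edges $s\to p\to p$ satisfies (F), and the graph with add edges $s\to p\to q\to p$ satisfies (Z). By (D3), a falling loop is entered by a used add edge from a state outside it. So (F) needs two states. With two states, a falling loop is a self-loop, and by (D1) there is no other loop. Since (T) also requires a falling loop, both (Z) and (T) fail.
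\end{proof}

\section{Summary and Open Problems}

With binary updates, model checking DOCMs is PSPACE-complete for every logic between $\mtl_0(\F)$ or $\fltl^1(\F)$ and TPTL. For MTL and $\tptl^1$ with binary constants, Theorem~\ref{thm:dich} separates the polynomial from the PSPACE-complete cases for all control graphs. By Theorems~\ref{thm:ph} and~\ref{thm:univ}, a language reduces to the model-checking problem of some fixed TPTL formula if, and only if, it belongs to PH.

We have no classification of control graphs for $\fltl^1$ or for MTL with unary constants. The graph in Theorem~\ref{thm:univ} has not been optimized, and the least number of states at which these two logics become hard remains open. We also do not know whether each level of PH has a fixed formula that is complete for it.

\begin{thebibliography}{99}
\bibitem{AH} R.~Alur and T.~A.~Henzinger. A really temporal logic. \emph{J. ACM} 41(1), 1994.
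\bibitem{BO} D.~Bundala and J.~Ouaknine. On the complexity of temporal-logic path checking. \emph{ICALP}, 2014.
\bibitem{DLS} S.~Demri, R.~Lazi\'c and A.~Sangnier. Model checking memoryful linear-time logics over one-counter automata. \emph{Theoret. Comput. Sci.} 411:2298--2316, 2010.
\bibitem{FLQ} S.~Feng, M.~Lohrey and K.~Quaas. Path checking for MTL and TPTL over data words. \emph{Log. Methods Comput. Sci.} 13(3:19), 2017. arXiv:1412.3644.
\bibitem{GHOW} S.~G\"oller, C.~Haase, J.~Ouaknine and J.~Worrell. Model checking succinct and parametric one-counter automata. \emph{ICALP}, 2010.
\bibitem{GL} S.~G\"oller and M.~Lohrey. Branching-time model checking of one-counter processes. \emph{STACS}, 2010.
\bibitem{Koy} R.~Koymans. Specifying real-time properties with metric temporal logic. \emph{Real-Time Systems} 2(4), 1990.
\bibitem{KF} L.~Kuhtz and B.~Finkbeiner. LTL path checking is efficiently parallelizable. \emph{ICALP}, 2009.
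\bibitem{MR} N.~Markey and J.-F.~Raskin. Model checking restricted sets of timed paths. \emph{Theoret. Comput. Sci.} 358:273--292, 2006.
\bibitem{MS} N.~Markey and Ph.~Schnoebelen. Model checking a path. \emph{CONCUR}, 2003.
\bibitem{NP} D.~Nguyen and I.~Pak. Short Presburger arithmetic is hard. \emph{FOCS}, 2017. arXiv:1708.08179.
\bibitem{Sto} L.~J.~Stockmeyer. The polynomial-time hierarchy. \emph{Theoret. Comput. Sci.} 3:1--22, 1976.
\bibitem{Wra} C.~Wrathall. Complete sets and the polynomial-time hierarchy. \emph{Theoret. Comput. Sci.} 3:23--33, 1976.
\end{thebibliography}

\end{document}
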